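\documentclass[a4paper,final]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmmain}{Theorem \ref{main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{notation}{Notation and definitions}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iH}{\mathcal{H}}

\begin{document}
\title[Measuring second category sets with additive complements]{Measuring second category sets \\ with additive complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'ath\'e proved that if $A,B\subset\R$ are Borel nullsets and $B$ is of the second category, then each can be cut into two Borel pieces so that, for suitable gauge functions, $\iH^{g_i}(B_i)=1$ and $\iH^{g_i}(A_i)=0$ ($i=1,2$). We give a short, self-contained proof.

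The gauge function of a Cantor set $C$ is taken to be the Lebesgue measure of $C'+[0,t]$, where $C'$ is the Cantor set that uses the complementary binary places. The identity $C+C'=[0,1]$ then shows that $C$ has measure exactly one, and the rest of the proof is a recursion with two conditions.
\end{abstract}

\maketitle

\section{Introduction and main results}

A Borel subset of $\R$ is called \emph{measured} if its measure is positive and $\sigma$-finite with respect to some translation invariant Borel measure, for instance a Hausdorff measure.

The first non-empty sets without this property were found by D.~G.~Larman \cite{larman} and R.~O.~Davies \cite{davies}. Answering a question of D.~Mauldin, M.~Elekes and T.~Keleti \cite{EK} proved that the Liouville numbers form another example. They asked whether this set is at least a finite or countable union of measured sets. A.~M\'ath\'e showed that two pieces suffice, as a consequence of the following result \cite[Theorem~2.6]{mathe}.

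\begin{thmmain}
Suppose that $A,B\subset\R$ are Lebesgue nullsets, and that $B$ has the Baire property and is of the second category. Then one can find partitions $A=A_1\cup A_2$, $B=B_1\cup B_2$ and gauge functions $g_1,g_2$ with
$$\iH^{g_i}(B_i)=1\quad\text{and}\quad \iH^{g_i}(A_i)=0\qquad(i=1,2).$$
If $A$ and $B$ are Borel (or analytic), then so are the four pieces.
\end{thmmain}

M\'ath\'e assumes that $A$ and $B$ are Borel or analytic. Such sets have the Baire property \cite[Theorem~21.6]{kechris}, so the statement above contains his. Our aim is to give a simpler proof; the only earlier one we know of is that of \cite{mathe}.

We keep M\'ath\'e's overall plan. We find two compact subsets of $B$ which are thin at alternating scales, sort one cover of $A\cup B$ by the lengths of its intervals, and finally move each compact set into the appropriate piece of $B$. Most of the work in \cite{mathe} lies in the compact sets and their gauge functions. The sets are selected from perturbed grids, with estimates on the number of surviving points. The gauge functions are defined by interpolation, and the measures are bounded below by a mass distribution argument with a case analysis. Further auxiliary scales are then needed to control $\min(g_1,g_2)$.

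In Section~\ref{s2} all this is replaced by one lemma. For a set $S$ of positive integers let
$$C_S=\Big\{\sum_{m\in S}\eps_m2^{-m} : \eps_m\in\{0,1\}\Big\},
\qquad g_S(t)=\lambda\big(C_S+[0,t]\big),$$
where $\lambda$ is Lebesgue measure. We use $g_S$ to measure the \emph{complementary} set $C_{\N\setminus S}$. Adding $C_S$ to a cover of $C_{\N\setminus S}$ produces a cover of $[0,1]$, and this is the whole proof of the lower bound. The only other estimate we need is the obvious bound on $g_S$ obtained by counting intervals. In Section~\ref{s3} we translate $B$ so that it contains sets of this exact form, and deduce the theorem.

Several ingredients are familiar from other settings. Sets with complementary binary places are the standard example of two sets of Hausdorff dimension zero whose sum is an interval, and our lower bound is a form of the covering argument behind $\dim_H(E\times F)\le\dim_H E+\overline{\dim}_B F$; see \cite[Chapter~7]{falconer} for both. Prescribing infinitely many blocks of digits is the usual way to enter a comeagre set \cite[Theorem~2.2.4]{BJ}. The alternation of blocks recalls T.~Bartoszy\'nski's decomposition of a nullset into two small sets \cite{bart}. Hausdorff measures of particular comeagre sets were studied, one gauge function at a time, by L.~Olsen and D.~L.~Renfro \cite{OR} and by Y.~Miao \cite{miao}; the latter works with uniformly branching binary trees, which include our Cantor sets. None of these results is used below.

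\begin{notation}
We write $\N=\{1,2,\ldots\}$, $|U|$ for the diameter of $U$, and $\#S$ for the cardinality of $S$. As in \cite{mathe}, gauge functions are non-decreasing right continuous maps $g:[0,\infty)\to[0,\infty)$, and
$$\iH^g(E)=\sup_{\delta>0}\ \inf\Big\{\sum_j g(|U_j|) : E\subset\bigcup_j U_j,\ |U_j|<\delta\Big\}$$
for every $E\subset\R$, the infimum being over countable covers. All the gauge functions we construct are continuous, concave and strictly increasing, and vanish at $0$. Congruences are always modulo $2$.
\end{notation}

\section{Measuring a Cantor set with its additive complement}\label{s2}

Note that $C_S$ is a compact subset of $[0,1]$ for every $S\subset\N$.

\begin{lemma}\label{complement}
Let $S\subset\N$ and suppose that $T=\N\setminus S$ is infinite. Then $g_S$ is a gauge function, $\iH^{g_S}(C_T)=1$, and
\begin{equation}\label{bound}
g_S(t)\le 2^{\#(S\cap[1,n])}\,(t+2^{-n})\qquad(t\ge0,\ n\in\N).
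\end{equation}
\end{lemma}

\begin{proof}
Given $n$, put $s=\#(S\cap[1,n])$ and $d=\sum_{m\in S,\,m>n}2^{-m}$. By specifying the digits up to place $n$, we cover $C_S$ by $2^s$ intervals of length $d$, and $C_T$ by $2^{n-s}$ intervals of length $2^{-n}-d$. The first cover gives
$$g_S(t)\le 2^s(t+d),$$
and \eqref{bound} follows. As $T$ is infinite, $n-s\to\infty$ as $n\to\infty$, so $\lambda(C_S)=g_S(0)=0$. Hence $g_S(t)=t+\sum_J\min(t,|J|)$, where $J$ runs over the bounded components of $\R\setminus C_S$. Since $\sum_J|J|\le1$, this function is continuous, concave and strictly increasing.

The second cover has cost
$$2^{n-s}g_S(2^{-n}-d)\le 2^{n-s}\cdot2^s\cdot2^{-n}=1,$$
so $\iH^{g_S}(C_T)\le1$.

Conversely, let $(U_j)$ be a countable cover of $C_T$ by bounded sets. We may enlarge each $U_j$ to a closed interval of the same diameter. Splitting binary expansions shows that $C_S+C_T=[0,1]$, so the sets $C_S+U_j$ cover $[0,1]$. Therefore
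\[
\sum_j g_S(|U_j|)=\sum_j\lambda(C_S+U_j)\ge1.\qedhere
\]
\end{proof}

\section{Splitting nullsets of the second category}\label{s3}

\begin{prop}\label{two}
Let $N\subset\R$ be a Lebesgue nullset, and let $B\subset\R$ be a set of the second category with the Baire property. Then there are gauge functions $g_1,g_2$, disjoint compact sets $K_1,K_2\subset B$, and $G_\delta$ sets $N_1,N_2$ such that $N\subset N_1\cup N_2$ and
$$\iH^{g_i}(K_i)=1,\qquad\iH^{g_i}(N_i)=0\qquad(i=1,2).$$
\end{prop}

The points of $K_1$ and $K_2$ will take turns in having long blocks of zero digits. Long blocks keep the points inside $B$. While one set has its turn, \eqref{bound} bounds the gauge function of the other by a multiple of $t$. This multiple is known before the turn begins, so we can postpone the turn until the remaining intervals of a cover of $N$ have very small total length.

\begin{proof}
The statement is invariant under maps $x\mapsto ax+b$ with $a>0$, because $\iH^g(aE+b)=\iH^{g(a\,\cdot)}(E)$. Since $B$ is comeagre in some open interval, we may thus suppose that $(0,4)\setminus B$ is covered by compact nowhere dense sets $F_1\subset F_2\subset\cdots$. The meagre set $\Q+\bigcup_kF_k$ misses some $y\in(0,1)$. After translating all our sets by $-y$, we have
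\begin{equation}\label{position}
[1,3]\setminus B\subset\bigcup_{k=1}^\infty F_k
\qquad\text{and}\qquad F_k\cap\Q=\emptyset\quad(k\ge1).
\end{equation}

Take covers of $N$ by non-empty open intervals of total length less than $1/2,1/4,\ldots$, and list all these intervals as $I_1,I_2,\ldots$. Then $\sum_j|I_j|<\infty$, and each point of $N$ lies in $I_j$ for infinitely many $j$.

Choose integers $0=b_0<a_1<b_1<a_2<b_2<\cdots$ in turn, so that for every $k\ge1$
\begin{gather}
\sum_{j\,:\,|I_j|\le2^{-a_k}}|I_j|\le2^{-k-b_{k-1}},\label{choosea}\\
F_k\cap\big(2^{-a_k}\Z+[0,2^{-b_k}]\big)=\emptyset.\label{chooseb}
\end{gather}
Any large enough $a_k$ satisfies \eqref{choosea}, as the series converges. Any large enough $b_k$ then satisfies \eqref{chooseb}, as the compact set $F_k$ is disjoint from the closed set $2^{-a_k}\Z$.

For $i=1,2$ put
$$S_i=\bigcup_{k\equiv i}\{a_k+1,\ldots,b_k\},\qquad
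g_i=g_{S_i},\qquad K_i=i+C_{\N\setminus S_i}.$$
The sets $S_1$ and $S_2$ are infinite and disjoint, so Lemma~\ref{complement} applies and gives $\iH^{g_i}(K_i)=1$. Also $K_i\subset[i,i+1)$, so $K_1\cap K_2=\emptyset$.

\begin{claim}
Both $K_1$ and $K_2$ are contained in $B$.
\end{claim}

\begin{proof}
Let $x\in K_i$ and $k\equiv i$. The expansion defining $x$ has zeros in the places $a_k+1,\ldots,b_k$, so $x\in2^{-a_k}\Z+[0,2^{-b_k}]$. By \eqref{chooseb}, $x\notin F_k$. This holds for arbitrarily large $k$ and the sets $F_k$ increase, so $x\in B$ by \eqref{position}.
\end{proof}

Now sort the intervals by length, and define two $G_\delta$ sets:
$$J_k=\{j : 2^{-a_{k+1}}<|I_j|\le2^{-a_k}\},\qquad
N_i=\bigcap_{n=1}^\infty\ \bigcup_{\substack{k\ge n\\ k\not\equiv i}}\ \bigcup_{j\in J_k}I_j.$$
Each $J_k$ is finite, and all but finitely many $j$ belong to some $J_k$. So a point of $N$ lies in $\bigcup_{j\in J_k}I_j$ for infinitely many $k$, and hence for infinitely many $k$ of the same parity. Thus $N\subset N_1\cup N_2$.

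\begin{claim}
The set $N_i$ is $\iH^{g_i}$-null for $i=1,2$.
\end{claim}

\begin{proof}
If $k\not\equiv i$, then $S_i\cap[1,a_{k+1}]$ has no element greater than $b_{k-1}$. Applying \eqref{bound} with $n=a_{k+1}$, and then \eqref{choosea}, we get
$$\sum_{j\in J_k}g_i(|I_j|)\le\sum_{j\in J_k}2^{b_{k-1}}\cdot2|I_j|\le2^{1-k}.$$
So for every $n$, the definition of $N_i$ provides a cover by intervals of length at most $2^{-a_n}$ whose cost is at most $\sum_{k\ge n}2^{1-k}=2^{2-n}$.
\end{proof}

This completes the proof of Proposition~\ref{two}.
\end{proof}

It remains to assemble the pieces.

\begin{theorem}\label{main}
Suppose that $A,B\subset\R$ are Lebesgue nullsets, and that $B$ has the Baire property and is of the second category. Then one can find partitions $A=A_1\cup A_2$, $B=B_1\cup B_2$ and gauge functions $g_1,g_2$ with
$$\iH^{g_i}(B_i)=1\quad\text{and}\quad \iH^{g_i}(A_i)=0\qquad(i=1,2).$$
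If $A$ and $B$ are Borel (or analytic), then so are the four pieces.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{two} with $N=A\cup B$. Let $D=K_1\cup(N_1\setminus K_2)$ and
$$A_1=A\cap N_1,\qquad A_2=A\setminus N_1,\qquad B_1=B\cap D,\qquad B_2=B\setminus D.$$
Then $A_i\subset N_i$ and $K_i\subset B_i\subset K_i\cup N_i$, which gives the required measures. Each piece is the intersection of $A$ or $B$ with a Borel set, and the last assertion follows.
\end{proof}

In particular, we recover \cite[Corollary~2.7]{mathe}.

\begin{cor}
Any Borel set $B\subset\R$ of the second category splits into two Borel sets, each of positive and $\sigma$-finite measure for some Hausdorff measure.
\end{cor}

\begin{proof}
For null $B$ this is contained in Theorem~\ref{main}. If $\lambda(B)>0$, cut $B$ at a point which leaves positive Lebesgue measure on both sides, and use $g(t)=t$ for both parts.
\end{proof}

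\end{document}
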